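\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\aff}[1]{\widetilde{#1}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cvx}{\sqsubseteq}

\begin{document}

\title[Fully commutative elements in affine Coxeter groups]{A short proof of the classification of fully commutative elements in affine Coxeter groups}
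\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
An element of a Coxeter group is \emph{fully commutative} when its reduced words form a single commutation class. Biagioli, Jouhet and Nadeau described these elements in every irreducible affine type. We give a short, self-contained proof of their description. In type $\aff{C}$, two extremal indices determine the family of a heap, and no degenerate case arises. Types $\aff{B}$ and $\aff{D}$ follow formally from type $\aff{C}$. In types $\aff{E}_6$ and $\aff{E}_7$, the pigeonhole principle produces one period of a periodic heap, and this period forces all the rest.
\end{abstract}

\maketitle

\section*{Introduction}

Let $(W,S)$ be a Coxeter system. One calls $w\in W$ \emph{fully commutative} (FC) when its reduced words form a single commutation class, so that $w$ can be identified with a \emph{heap} in the sense of Viennot~\cite{Viennot}. The theory was founded by Stembridge~\cite{St1,St2}, Fan~\cite{Fan} and Graham~\cite{Graham}. They determined the groups with finitely many FC elements, and the last two showed that FC elements index a basis of the generalized Temperley--Lieb algebra.

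After work of Green~\cite{Gre321} in type $\aff{A}$ and of Ernst~\cite{Ernst} in type $\aff{C}$, the FC heaps of all affine types were described by Biagioli, Jouhet and Nadeau~\cite{BJN}. Later work on enumeration~\cite{BBJN} and on diagram algebras~\cite{BFS} quotes this description. In other directions, Al Harbat gave normal forms in the classical affine types~\cite{AlA,AlC,AlBD}, and Gaetz and Gao classified the \emph{infinite} FC words~\cite{GG}.

The purpose of this paper is to give a simpler proof of the main result of~\cite{BJN}. The precise statements are Theorems~\ref{thm:A}, \ref{thm:C}, \ref{thm:BD} and~\ref{thm:exc}, together with Corollary~\ref{cor:BD}.

\medskip
\noindent{\bf Main result}: {\em In type $\aff{A}$, the FC heaps are the alternating ones, and they are encoded by closed walks. In type $\aff{C}$, they form five disjoint families: zigzags, alternating heaps, and alternating heaps with a peak attached on the left, on the right, or on both sides. In types $\aff{B}$ and $\aff{D}$, they arise from these families by explicit substitutions. In types $\aff{G}_2$, $\aff{E}_6$ and $\aff{E}_7$, they are, with finitely many exceptions, the convex subheaps of explicit periodic heaps. In types $\aff{F}_4$ and $\aff{E}_8$, there are finitely many.}
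\medskip

In~\cite{BJN}, type $\aff{C}$ rests on a study of forbidden factors, followed by three cases, the last of which is settled by inspecting seven degenerate shapes. The argument is then run again for $\aff{B}$ and $\aff{D}$. Type $\aff{E}_6$ is a separate case analysis, and the one for $\aff{E}_7$ is sketched.

We start instead from one observation (Lemma~\ref{lem:cont}). A letter can normally be repeated only after two of its neighbours have appeared. So if a word never has more than two neighbours between consecutive equal letters, a long enough part of it can be prolonged only along that word. In type $\aff{C}$, this shows that a peak fills its columns completely unless the heap is a zigzag. It then suffices to take the largest peak on each side, and the forbidden factors and the three cases disappear. In types $\aff{E}_6$ and $\aff{E}_7$, the same observation reduces the problem to finding a single period, which a count provides. Types $\aff{B}$ and $\aff{D}$ need no new structure theory, because merging the two ends of a fork preserves full commutativity.

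We use without proof only Stembridge's general criterion, stated in Section~\ref{sub:words}, and the finiteness of proper standard parabolic subgroups of irreducible affine groups~\cite{Humphreys}. The families, the walks and the substitutions are those of~\cite{BJN}. Other borrowed ideas are credited where they are used. The numerical tables that~\cite{BJN} obtains by computer are not recomputed here.

\section{Fully commutative elements, gaps and walks}
\label{sec:prelim}

In this section we restate full commutativity in terms of what lies between consecutive equal letters, and we encode alternating heaps by walks. The Coxeter graph $\Gamma$ is connected, has at least two vertices, and has finite labels $m_{xy}$. This leaves out $\aff{A}_1$, where every element has a unique reduced word.

\subsection{Words and heaps}
\label{sub:words}

Elements of $S$ are called \emph{letters}, and letters joined in $\Gamma$ are \emph{neighbours}. Write $\bw\sim\bw'$ if the two words differ by commutation relations. We identify a heap with a class for $\sim$. For an edge $\{x,y\}$, the \emph{edge word} $\bw_{xy}$ is obtained from $\bw$ by erasing all letters other than $x$ and $y$.

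As is well known, \emph{two words are equivalent if and only if they have the same edge words}. Indeed, commutations preserve edge words. Conversely, suppose that the edge words agree and that $\bw$ begins with $x$. Then no neighbour of $x$ precedes the first $x$ of $\bw'$, so we can move it to the front and use induction.

Write $\bz\cvx\bw$ if $\bw\sim\bv\bz\bv'$ for some words $\bv,\bv'$. This means that the heap of $\bz$ is a convex subheap of that of $\bw$. A word is \emph{FC} if it is a reduced word of a FC element. Stembridge's criterion~\cite[Proposition~3.3]{St1} says that $\bw$ is FC if and only if one never has
\[
xx\cvx\bw\qquad\text{or}\qquad\underbrace{xyx\cdots}_{m_{xy}}\cvx\bw\quad\text{with }m_{xy}\geq3 .
\]
In particular, if $\bw$ is FC, then so are its reversal and every $\bz\cvx\bw$.

\subsection{Gaps}

\begin{definition}
Write $\bw=\bv_0\,x\,\bv_1\,x\cdots x\,\bv_r$, where no $\bv_i$ contains $x$. The words $\bv_0,\dots,\bv_r$ are the \emph{$x$-slots} of $\bw$, and $\bv_1,\dots,\bv_{r-1}$ are its \emph{$x$-gaps}. The \emph{weight} of an $x$-gap is the number of occurrences of neighbours of $x$ in it. A \emph{braid} of $\bw$ is an alternating factor of length $m_{xy}$ in an edge word $\bw_{xy}$, such that the $m_{xy}-2$ gaps of $\bw$ delimited by its letters all have weight~$1$.
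\end{definition}

\begin{proposition}
\label{prop:gap}
A word is FC if and only if it has no gap of weight $0$ and no braid.
\end{proposition}

\begin{proof}
Weights and braids depend only on the edge words, so each obstruction in Stembridge's criterion gives one of ours. Conversely, the two ends of a gap of weight $0$ can be brought together. Given a braid, move its first letter to the right until it meets the second, and then move the third, the fourth, and so on, to the left. Each moving letter commutes with the letters it passes.
\end{proof}

Thus a word whose gaps all have weight at least $2$ is FC. In a FC word, every $x$-gap has weight at least $2$, unless it contains a single neighbour $y$ of $x$ and $m_{xy}>3$. We use these two facts without further mention.

\begin{lemma}[Continuation Lemma]
\label{lem:cont}
Suppose that all gaps of $\bz\bz'$ have weight at most $2$, and that $x$ occurs in both $\bz$ and $\bz'$. If the last $x$-gap of $\bz x$ has weight at least $2$, then $\bz'$ is equivalent to a word beginning with $x$.
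\end{lemma}

\begin{proof}
The gap between the last $x$ of $\bz$ and the first $x$ of $\bz'$ already has two neighbours of $x$ in $\bz$, so it has none in $\bz'$.
\end{proof}

We also need a classical fact about type $A$; see~\cite{St1}.

\begin{lemma}
\label{lem:path}
Let $a_1,\dots,a_m$ be an induced path of $\Gamma$ with all labels $3$. Let $\bw$ be a FC word that contains no neighbour of the $a_i$ outside this path. Then $a_1$ occurs at most once in $\bw$.
\end{lemma}

\begin{proof}
If there were an $a_1$-gap, we would have $m\geq2$ and the gap would contain $a_2$ twice. This contradicts the induction hypothesis for that gap and the path $a_2,\dots,a_m$.
\end{proof}

\subsection{Alternating heaps and walks}

A word is \emph{alternating} if none of its edge words has two equal consecutive letters. A \emph{walk} of length $n$ is a sequence of nonnegative integers $h_0,\dots,h_n$ with $|h_{i+1}-h_i|\leq1$, in which each level step carries a label $L$ or $R$. Level steps at height $0$ must carry $L$.

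Let $\Gamma$ be a path $s_0,\dots,s_n$, or a cycle $s_0,\dots,s_n=s_0$. To an alternating word $\bw$ we attach the walk $\varphi(\bw)$ in which $h_i$ is the number of occurrences of $s_i$, and a level step from $i$ to $i+1$ carries $R$ exactly when $\bw_{s_is_{i+1}}$ begins with $s_i$. This walk determines the edge words, so $\varphi$ is injective on heaps.

Any walk orients $\Gamma$: put $s_i\to s_{i+1}$ if the step goes down or carries $R$, and $s_{i+1}\to s_i$ otherwise. For the walk $\varphi(\bw)$, an edge with nonempty edge word points away from the first letter of that word.

\begin{proposition}
\label{prop:walk}
Every walk whose orientation is acyclic lies in the image of $\varphi$. In particular, if $\Gamma$ is a path, then $\varphi$ is a bijection from alternating heaps to walks of length $n$.
\end{proposition}

\begin{proof}
Put $h(s_i)=h_i$, so that $h(x)-h(y)\in\{0,1\}$ whenever $x\to y$. List the letters so that all arrows point forward, and let $\bv_r$ be the sublist of those with $h\geq r$. For $x\to y$, the edge word of $\bv_1\bv_2\bv_3\cdots$ is $xyxy\cdots$, with $h(x)$ letters $x$ and $h(y)$ letters $y$. So this word has the given walk.
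\end{proof}

Such layered words are familiar from the study of powers of Coxeter elements; see~\cite{Speyer}.

\section[Type A affine]{Type $\aff{A}_{n-1}$}

Here $\Gamma$ is the cycle $s_0,\dots,s_n=s_0$, with $n\geq3$ and all labels $3$. Let $\mathcal O_n^*$ be the set of walks with $h_0=h_n$. Let $\mathcal E_n$ consist of the walks of constant positive height whose steps all carry the same label.

\begin{theorem}[{\cite{Gre321}, \cite[Proposition 2.1 and Theorem 2.2]{BJN}}]
\label{thm:A}
A heap of type $\aff{A}_{n-1}$ is FC if and only if it is alternating. The map $\varphi$ is a bijection from these heaps to $\mathcal O_n^*\setminus\mathcal E_n$, and the size of a heap is $h_0+\dots+h_{n-1}$.
\end{theorem}

\begin{proof}
All gaps of an alternating word have weight $2$, so it is FC. Conversely, an $s_i$-gap of a FC word is a FC word on the path $s_{i+1},\dots,s_{i-1}$. By Lemma~\ref{lem:path} it contains each of $s_{i+1}$ and $s_{i-1}$ at most once. Its weight is at least $2$, so it contains both, and the word is alternating.

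Heights weakly decrease along arrows. Hence the walks with a cyclic orientation are the zero walk and those of $\mathcal E_n$. The zero walk comes from the empty word. The walks of $\mathcal E_n$ come from no word, since the first letter of a nonempty word is a source of the orientation. Proposition~\ref{prop:walk} covers all other walks.
\end{proof}

\section[Classical affine types]{Classical affine types $\aff{C}$, $\aff{B}$, $\aff{D}$}

We first classify the FC heaps of type $\aff{C}_n$ and then deduce the other two types. The classification depends on a single lemma, whose proof is given in Section~\ref{sub:tech}.

\subsection[Type C affine]{Fully commutative heaps of type $\aff{C}_n$}

The graph, for $n\geq2$, is
\[
t=s_0\overset{4}{\text{ --- }}s_1\text{ --- }s_2\text{ --- }\cdots\text{ --- }s_{n-1}\overset{4}{\text{ --- }}s_n=u .
\]
A \emph{zigzag} is a finite factor of $(s_0s_1\cdots s_{n-1}s_ns_{n-1}\cdots s_1)^\infty$. No commutation applies to a zigzag. The set of zigzags is stable under reversal and under the symmetry $s_i\leftrightarrow s_{n-i}$. The \emph{peaks} are the zigzags
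\[
\bQ_i=s_i\cdots s_1s_0s_1\cdots s_i,\qquad \bP_i=s_i\cdots s_{n-1}s_ns_{n-1}\cdots s_i,
\]
with $\bQ_0=s_0$ and $\bP_n=s_n$. We write $\bw_{[j,k]}$ for the restriction of $\bw$ to the letters $s_j,\dots,s_k$.

\begin{definition}
\label{def:fam}
The family (ZZ) consists of the zigzags in which some $s_i$ with $0<i<n$ occurs at least three times. For $0\leq j<k\leq n$, the family $\F_{j,k}$ consists of the heaps of the words $\bw$ such that:
\begin{enumerate}
\item if $j>0$, then $\bw_{[0,j]}=\bQ_j$ and the $s_j$-gap of $\bw$ contains no $s_{j+1}$;
\item if $k<n$, then $\bw_{[k,n]}=\bP_k$ and the $s_k$-gap of $\bw$ contains no $s_{k-1}$;
\item $\bw_{[j,k]}$ is alternating on the path $s_j,\dots,s_k$, once we delete one $s_j$ if $j>0$ and one $s_k$ if $k<n$.
\end{enumerate}
\end{definition}

\begin{remark}
The other four families of~\cite[Definition 3.1]{BJN} are
\begin{align*}
\mathrm{(ALT)}&=\F_{0,n}, & \mathrm{(LP)}&=\textstyle\bigcup_{0<j<n}\F_{j,n},\\
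\mathrm{(RP)}&=\textstyle\bigcup_{0<k<n}\F_{0,k}, & \mathrm{(LRP)}&=\textstyle\bigcup_{0<j<k<n}\F_{j,k}.
\end{align*}
\end{remark}

\begin{theorem}[{\cite[Theorem 3.4]{BJN}}]
\label{thm:C}
The set of FC heaps of type $\aff{C}_n$ is the disjoint union of {\rm(ZZ)} and the families $\F_{j,k}$, for $0\leq j<k\leq n$.
\end{theorem}

One half of the theorem can be read off the definition.

\begin{proposition}
\label{prop:easy}
These families are pairwise disjoint, and their members are FC.
\end{proposition}

\begin{proof}
A zigzag is alone in its commutation class and has none of the factors in Stembridge's criterion, so it is FC. Now consider an $s_i$-gap of a word $\bw$ in $\F_{j,k}$.
\begin{itemize}
\item If $0<i\leq j$, then by (1) it is the only $s_i$-gap and contains no $s_{i+1}$. It contains two letters $s_{i-1}$ if $i>1$, and the only $s_0$ of $\bw$ if $i=1$.
\item If $k\leq i<n$, the symmetric statement holds.
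\item Any other gap contains every neighbour of $s_i$, by (3).
\end{itemize}
So no gap has weight $0$. A braid would include an $s_i$-gap of weight $1$ with $0<i<n$. By the list, the other letter of the braid would be $s_0$ or $s_n$ and would occur only once in $\bw$. But a braid of length $4$ uses each of its letters twice. Hence $\bw$ is FC.

For $0<i<n$, the list shows that some $s_i$-gap lacks $s_{i+1}$ exactly when $i\leq j$, and that some $s_i$-gap lacks $s_{i-1}$ exactly when $i\geq k$. So $\bw$ determines $j$ and $k$. In both cases $s_i$ occurs just twice. Since every $s_i$-gap of a zigzag lacks $s_{i-1}$ or $s_{i+1}$, the word $\bw$ is not in (ZZ).
\end{proof}

The other half comes from the following lemma, which describes entire columns of the heap.

\begin{lemma}[Dichotomy Lemma]
\label{lem:dich}
Let $\bw$ be a FC word not in {\rm(ZZ)}, and let $0<i<n$. If some $s_i$-gap of $\bw$ contains no $s_{i-1}$, then $\bw_{[i,n]}=\bP_i$. If some $s_i$-gap contains no $s_{i+1}$, then $\bw_{[0,i]}=\bQ_i$.
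\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Let $\bw$ be FC and not in (ZZ). Among the indices $0<i<n$, let $j$ be the largest for which some $s_i$-gap lacks $s_{i+1}$, and let $k$ be the smallest for which some $s_i$-gap lacks $s_{i-1}$. If there is no such index, put $j=0$ or $k=n$ respectively. Lemma~\ref{lem:dich} gives conditions (1) and (2). We have $j<k$, since otherwise $0<k\leq j<n$, and the only $s_j$-gap of $\bw_{[k,n]}=\bP_k$ contains $s_{j+1}$.

Let $j\leq i<k$. A factor $s_is_i$ of $\bw_{s_is_{i+1}}$ is an $s_i$-gap without $s_{i+1}$. This requires $i>0$, as no gap has weight $0$, and hence $i=j$ by maximality. Symmetrically, a factor $s_{i+1}s_{i+1}$ requires $i+1=k<n$. The deletions in (3) remove exactly these repetitions, so $\bw$ is in $\F_{j,k}$.
\end{proof}

\subsection[Types B and D affine]{Fully commutative heaps of types $\aff{B}_{n+1}$ and $\aff{D}_{n+2}$}

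The graph $\aff{B}_{n+1}$ is obtained from $\aff{C}_n$ by replacing $t$ with two commuting letters $t_1,t_2$, each joined to $s_1$ by an edge with label $3$. In $\aff{D}_{n+2}$, the letter $u$ is also replaced in this way by $u_1,u_2$.

A \emph{lift} of a word of type $\aff{C}_n$ replaces each $t$ by one of the \emph{blocks} $t_1$, $t_2$, $t_1t_2$. It is \emph{admissible} if:
\begin{enumerate}
\item[(L1)] two letters $t$ separated by exactly one $s_1$ receive disjoint blocks;
\item[(L2)] a letter $t$ in an $s_1$-gap of weight $1$ receives the block $t_1t_2$.
\end{enumerate}
In type $\aff{D}_{n+2}$, the same replacements and conditions apply to $u$ and $s_{n-1}$.

\begin{theorem}
\label{thm:BD}
The FC heaps of type $\aff{B}_{n+1}$ or $\aff{D}_{n+2}$ are exactly the admissible lifts of the FC heaps of type $\aff{C}_n$. Each arises from a unique heap and a unique choice of blocks.
\end{theorem}

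\begin{proof}
Whatever we say about $t$ applies also to $u$ in type $\aff{D}_{n+2}$. In a FC word $\bw'$, an $s_1$-slot contains each of $t_1,t_2$ at most once, and these letters commute with the whole slot. So $\bw'$ is equivalent to a lift of a word $\bw$ with at most one $t$ in each $s_1$-slot. The heap of $\bw$ and the blocks are determined by $\bw'$, since the letters $t$ mark the $s_1$-slots that contain $t_1$ or $t_2$.

Now take any word $\bw$ with at most one $t$ in each $s_1$-slot, and any lift $\bw'$. We compare the obstructions of Proposition~\ref{prop:gap}. Blocks are nonempty, so $\bw$ and $\bw'$ have the same gaps of weight $0$, and the same braids on the edges common to the two graphs. The word $\bw'$ has a braid $t_as_1t_a$ exactly when (L1) fails, and a braid $s_1t_as_1$ exactly when (L2) fails. Finally, if $\bw$ has a braid $s_1ts_1t$ or $ts_1ts_1$, then no lift is admissible: (L2) gives one of these two letters $t$ the block $t_1t_2$, and then (L1) fails. Therefore $\bw'$ is FC if and only if $\bw$ is FC and the lift is admissible.
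\end{proof}

Reading the two conditions family by family gives the substitutions $\Delta_t$ and $\Delta_{t,u}$ of~\cite{BJN}.

\begin{corollary}[{\cite[Theorem 3.10]{BJN}}]
\label{cor:BD}
The FC heaps of type $\aff{B}_{n+1}$ are obtained, each once, by the following rules.
\begin{enumerate}[\rm(a)]
\item In $\F_{j,k}$ with $j>0$, the unique $t$ becomes $t_1t_2$.
\item In {\rm(ZZ)} and in $\F_{0,1}=\{\bP_1,\,t\bP_1,\,\bP_1t,\,t\bP_1t\}$, an initial or final $t$ becomes any block, and every other $t$ becomes $t_1t_2$.
\item In $\F_{0,k}$ with $k>1$, if there is only one $t$, it becomes any block. If there are several, they become $t_1$ and $t_2$ alternately, starting with either.
\end{enumerate}
In type $\aff{D}_{n+2}$, one applies in addition the symmetric rules to $u$.
\end{corollary}

\begin{proof}
In (a) and (b), condition (L1) is void, and (L2) concerns exactly the letters $t$ that lie in an $s_1$-gap. In (c), every $s_1$-gap contains $s_2$, so (L2) is void, and (L1) concerns every two consecutive letters $t$.
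\end{proof}

\subsection{Technical results}
\label{sub:tech}

We return to type $\aff{C}_n$ and prove Lemma~\ref{lem:dich}. Prolonging a long zigzag one letter at a time is the method of~\cite[Lemma~3.14]{BJN}, which extends a lemma of Ernst~\cite{Ernst}. Our point is that it works for short zigzags too, with no preparation, and then yields everything else.

\begin{lemma}
\label{lem:zig}
Let $\bz$ be a zigzag, and let $x$ be a letter that occurs in $\bz$ after the first position. If $\bz x$ is FC, then it is a zigzag.
\end{lemma}

\begin{proof}
Prolong $\bz$ to a zigzag $\bz\bz'$ with $x$ in $\bz'$. All gaps of a zigzag have weight at most $2$. So if the last $x$-gap of $\bz x$ has weight at least $2$, then $\bz'$ begins with $x$ by Lemma~\ref{lem:cont}.

Otherwise this gap contains a single neighbour $y$ of $x$, which directly follows the last $x$ of $\bz$, and $m_{xy}=4$. If $x$ were $s_0$ or $s_n$, that occurrence of $x$ would also be preceded by $y$, giving $yxyx\cvx\bz x$. So $y$ is $s_0$ or $s_n$, and the letter after it in $\bz\bz'$ is $x$. This $x$ is not in $\bz$, so it begins $\bz'$.
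\end{proof}

The next statement concerns finite type $B$; compare~\cite{St2} and~\cite[Lemma~3.7]{BJN}.

\begin{lemma}
\label{lem:peak}
Let $0<i<n$. The only FC word on the letters $s_i,\dots,s_n$ that contains $s_i$ more than once is $\bP_i$.
\end{lemma}

\begin{proof}
An $s_i$-gap of such a word is a FC word on $s_{i+1},\dots,s_n$. It equals $\bP_{i+1}$: this is clear for $i=n-1$, and for $i<n-1$ it follows by descending induction, because the gap contains $s_{i+1}$ twice. So the word has a factor $\bP_i$. Only $s_{i-1}$ prolongs $\bP_i$ to a zigzag, so by Lemma~\ref{lem:zig} none of $s_i,\dots,s_n$ can follow this factor. By reversal, none can precede it.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dich}]
By symmetry it suffices to treat an $s_i$-gap without $s_{i-1}$. Commute the letters $s_0,\dots,s_{i-2}$ out of it. Lemma~\ref{lem:peak} then gives $\bw\sim\bv\bP_i\bv'$.

Suppose that $\bw_{[i,n]}\neq\bP_i$. Up to reversal, we can write $\bv'=\by x\bv''$, where $\by$ is a word on $s_0,\dots,s_{i-1}$ and $x\in\{s_i,\dots,s_n\}$. If $x\neq s_i$, then $x$ commutes with $\by$, so $\bP_ix$ is FC, contrary to Lemma~\ref{lem:peak}. Hence $x=s_i$, and the symmetric form of that lemma gives $s_i\by s_i=\bQ_i$.

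Now $\bP_i\by s_i$ is a zigzag with three letters $s_i$. Every letter occurs in it after the first position, and also before the last. Lemma~\ref{lem:zig} and its reversal therefore absorb the letters of $\bv''$ and of $\bv$ one at a time. So $\bw$ is in (ZZ), a contradiction.
\end{proof}

\section{Exceptional types}

A \emph{branch of length $m$ at $a_0$} is a path $a_0,a_1,\dots,a_m$ with all labels $3$, such that $a_1,\dots,a_m$ lie on no other edge. The five exceptional graphs are as follows.
\begin{itemize}
\item $\aff{G}_2$ is the path $s,t,u$, with $m_{st}=3$ and $m_{tu}=6$.
\item $\aff{F}_4$ is an edge $\{t,u\}$ with label $4$, with a branch of length $2$ at $t$ and a branch of length $1$ at $u$.
\item $\aff{E}_6$ consists of the three branches $t,s_i,s_i'$, for $i=1,2,3$.
\item $\aff{E}_7$ consists of the branch $t,s_0$ and the two branches $t,s_i,s_i',s_i''$, for $i=1,2$.
\item $\aff{E}_8$ consists of three branches at $t$, of lengths $1$, $2$ and $5$.
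\end{itemize}
In each case $S\setminus\{t\}$ generates a finite group, so only finitely many FC words have a given number of letters $t$. Put
\[
\bb_i=s_i\,t\,s_i'\,s_i\ \text{ in type }\aff{E}_6,\qquad \bc_i=s_i\,t\,s_i'\,s_0\,s_i\,s_i''\,t\,s_i'\,s_i\ \text{ in type }\aff{E}_7 .
\]

\begin{theorem}
\label{thm:exc}
In the three types below, a word $\bw$ with at least $k_0$ letters $t$ is FC if and only if $\bw\cvx\bp^N$ for some $N$ and some listed word $\bp$.
\[
\begin{array}{c||c|c|c}
\text{\rm Type}&\aff{G}_2&\aff{E}_6&\aff{E}_7\\ \hline
k_0&4&5&7\\
\bp&tsutu&\bb_1\bb_2\bb_3\ \text{ or }\ \bb_1\bb_3\bb_2&\bc_1\bc_2
\end{array}
\]
A FC word has at most $5$ letters $t$ in type $\aff{F}_4$, and at most $8$ in type $\aff{E}_8$. So these two groups have finitely many FC elements.
\end{theorem}

\begin{remark}
The first assertion contains Lemmas 5.2--5.4 of~\cite{BJN}, which embed only the interval between the first and the last $t$. In the arXiv version of that paper, the fifth letter of $\bc_i$ is misprinted as $s_i'$. The infinite periodic heaps in types $\aff{E}_6$ and $\aff{E}_7$ are Green's full heaps~\cite{GreFull}. Finiteness in types $\aff{F}_4$ and $\aff{E}_8$ goes back to~\cite{St1,Graham}.
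\end{remark}

The following lemma is due to Stembridge~\cite[Lemmas 5.3 and 5.4]{St1}.

\begin{lemma}
\label{lem:branch}
Let $a_0,\dots,a_m$ be a branch. In a FC word:
\begin{enumerate}[\rm(i)]
\item each $a_0$-slot contains $a_1$ at most once;
\item if two consecutive $a_0$-slots contain $a_1$, then $m\geq2$ and exactly one $a_2$ lies between these two letters $a_1$;
\item at most $m$ consecutive $a_0$-slots contain $a_1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Lemma~\ref{lem:path}. The $a_1$-gap in (ii) contains a single $a_0$, so it contains $a_2$, and only once by (i). By (ii), any $r\geq2$ consecutive $a_0$-slots containing $a_1$ give $r-1$ consecutive $a_1$-slots containing $a_2$, and (iii) follows by induction on $m$.
\end{proof}

Say that a $t$-gap \emph{misses} a branch $t,a_1,\dots,a_m$ if it does not contain $a_1$. Parts (iii) and (i) give two rules for FC words.
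\begin{enumerate}
\item[(M1)] A branch of length $m$ at $t$ is missed by at least one of any $m+1$ consecutive $t$-gaps.
\item[(M2)] In types $\aff{E}_6$, $\aff{E}_7$ and $\aff{E}_8$, each $t$-gap misses at most one of the three branches.
\end{enumerate}

\subsection[Type G2 affine]{Type $\aff{G}_2$}

\begin{proof}[Proof of Theorem~\ref{thm:exc} for $\aff{G}_2$]
In $\bp^N$ no gap has weight $0$, the $s$-gaps have weight $2$, and the $t$-gaps are $su$ and $u$ alternately. So there is no braid, and $\bp^N$ is FC.

In a FC word $\bw$, each $t$-slot is equivalent to a subword of $su$, each $t$-gap contains $u$, and no two consecutive $t$-slots contain $s$. Assume that there are at least three $t$-gaps. Two consecutive ones cannot both equal $u$, since the $u$ of an adjacent gap would give $tututu\cvx\bw$ or $ututut\cvx\bw$. So the gaps are $su$ and $u$ alternately, and an outer slot contains $s$ only if the adjacent gap does not. Hence $\bw\cvx\bp^N$ for some $N$.
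\end{proof}

\subsection[Types E6 and E7 affine]{Types $\aff{E}_6$ and $\aff{E}_7$}

Every gap of $\bp^N$ has weight exactly $2$, so $\bp^N$ is FC. Indeed, the neighbours of $x$ in an $x$-gap are as follows, where $j\neq i$.
\[
\begin{array}{c||c|c|c|c|c}
x&t&s_i&s_i'&s_i''&s_0\\ \hline
\aff{E}_6&s_is_j&ts_i'\text{ or }tt&s_is_i&&\\
\aff{E}_7&s_0s_i\text{ or }s_is_j&ts_i'\text{ or }tt&s_is_i''\text{ or }s_is_i&s_i's_i'&tt
\end{array}
\]
For the converse we show that one period is enough. The first step of the proof is a convexity criterion of Green~\cite[Theorem 4.1]{GreNil}.

\begin{lemma}
\label{lem:period}
Let $\bw$ be FC. Suppose that we can select a subword of $\bw$ with the same edge words as $\bp$, so that the selected letters are consecutive in each edge word of $\bw$. Then $\bw\cvx\bp^N$ for some $N$.
\end{lemma}

\begin{proof}
Since $\bp$ contains every letter, an unselected occurrence of $x$ lies either before or after all selected occurrences of $x$ and of its neighbours. Let $\bv$ and $\bv'$ be the subwords formed by these two kinds of occurrences. Comparing edge words gives $\bw\sim\bv\bp\bv'$.

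We claim that every FC word $\bz$ beginning with $\bp$ satisfies $\bz\bz'\sim\bp^N$ for some $\bz'$ and $N$. This is clear for $\bz=\bp$. Suppose that it holds for $\bz$ and that $\bz x$ is FC. Increase $N$ so that $\bz'$ contains $x$. Then Lemma~\ref{lem:cont} gives the claim for $\bz x$.

Thus $\bp\bv'\by'\sim\bp^N$ for some $\by'$ and $N$. The same argument from right to left gives $\by\bv\bp\sim\bp^M$ for some $\by$ and $M$. Hence $\by\bw\by'\sim\bp^{M+N-1}$.
\end{proof}

It remains to find one period, which we do by counting misses. For infinite words, an argument by densities of letters appears in~\cite{GG}. Below, branch $i$ is the branch at $t$ that contains $s_i$.

\begin{proof}[Proof of Theorem~\ref{thm:exc} for $\aff{E}_6$]
Take four consecutive $t$-gaps of a FC word. By (M1) and (M2), any three consecutive gaps miss the three branches, one each. So the four gaps miss the branches $b,c,a,b$ in this order, where $\{a,b,c\}=\{1,2,3\}$. Select the letters
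\[
s_a\ \ t\ \ \{s_a,s_b\}\ \ t\ \ \{s_b,s_c\}\ \ t\ \ s_c,
\]
where the letters $t$ separate the four gaps, and the braces list all neighbours of $t$ in the two middle gaps. For each $i$, select also the unique $s_i'$ between the two selected $s_i$, given by Lemma~\ref{lem:branch}(ii). Lemma~\ref{lem:period} now applies to $\bb_a\bb_b\bb_c$, which is a cyclic shift of one of the two listed words.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exc} for $\aff{E}_7$]
Take six consecutive $t$-gaps of a FC word. By (M1), a window of four consecutive gaps misses branch $1$, misses branch $2$, and misses branch $0$ in each of its halves. By (M2), there are no further misses in the window. Any two consecutive gaps among the six form half of such a window, so exactly one of them misses branch $0$. Therefore five consecutive gaps miss the branches $0,b,0,a,0$ in this order, where $\{a,b\}=\{1,2\}$. With the same convention as above, select the letters
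\[
s_a\ \ t\ \ \{s_0,s_a\}\ \ t\ \ \{s_a,s_b\}\ \ t\ \ \{s_0,s_b\}\ \ t\ \ s_b .
\]
For $i=1,2$, Lemma~\ref{lem:branch}(ii) gives exactly one $s_i'$ in each of the two gaps between the selected $s_i$, and then exactly one $s_i''$ between these two $s_i'$. Select them as well. Lemma~\ref{lem:period} now applies to $\bc_a\bc_b$, which is a cyclic shift of $\bc_1\bc_2$.
\end{proof}

\subsection[Types F4 and E8 affine]{Types $\aff{F}_4$ and $\aff{E}_8$}

\begin{proof}[Proof of Theorem~\ref{thm:exc} for $\aff{F}_4$ and $\aff{E}_8$]
Let $m$ be the length of the longest branch at $t$, so that $m=2$ or $m=5$. We show that in a FC word only the first and the last $t$-gap can miss this branch. By (M1) there are then at most $m+2$ gaps, hence at most $m+3$ letters $t$. Suppose that another gap misses it.

In type $\aff{E}_8$, this gap misses neither of the shorter branches, by (M2). Both adjacent gaps then miss the branch of length $1$, by (M1). So none of these three gaps misses the branch of length $2$, contrary to (M1).

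In type $\aff{F}_4$, Lemma~\ref{lem:branch}(i) shows that every $t$-gap contains $u$ and every $u$-gap contains $t$. Our gap therefore has weight $1$ and lies in the middle of a factor $ututu$ of the edge word. As there is no braid, both $u$-gaps of this factor contain the other neighbour of $u$. This contradicts Lemma~\ref{lem:branch}(iii) for the branch at $u$.
\end{proof}

\section{Applications and further questions}

The proof of the main result is complete. We end by indicating how enumeration follows from it.

\subsection{Generating functions}

The deletions in Definition~\ref{def:fam}(3) are undone by replacing $s_j$ with $\bQ_j$ and $s_k$ with $\bP_k$. By Proposition~\ref{prop:walk}, the family $\F_{j,k}$ is therefore in bijection with the walks $h_j,\dots,h_k$ such that $h_j=1$ if $j>0$ and $h_k=1$ if $k<n$. Let $G_{j,k}(q)$ count these walks by the sum of their heights. The family (ZZ) has $2n-2$ members of size $2n+1$, and $2n$ of each larger size. So the length generating function in type $\aff{C}_n$ is
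\[
(2n-2)q^{2n+1}+\frac{2n\,q^{2n+2}}{1-q}+\sum_{0\leq j<k\leq n}q^{2j+2(n-k)}\,G_{j,k}(q).
\]
Since our families and substitutions coincide with those of~\cite{BJN}, the walk computations made there and in~\cite{BBJN} apply unchanged in all classical types.

\subsection{Periodicity}

Theorem~\ref{thm:exc} describes whole heaps, so it gives the exceptional periods of~\cite{BJN} directly.

\begin{corollary}
In types $\aff{G}_2$, $\aff{E}_6$ and $\aff{E}_7$, the number of FC elements of length $\ell$ is ultimately periodic, with period $d=5$, $4$ and $9$ respectively.
\end{corollary}

\begin{proof}
Let $F$ be the heap of the two-sided infinite word $\cdots\bp\bp\bp\cdots$, viewed as a poset. There are two such heaps in type $\aff{E}_6$. By Theorem~\ref{thm:exc}, large FC heaps are the same as large finite convex subsets of $F$, taken up to translation by $\bp$. Indeed, the contents of the $t$-gaps determine $F$ and the position of the letters $t$ up to such a translation, and the edge words then locate the other letters.

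Positions far enough apart are comparable in $F$. Hence a large convex subset contains every letter, and equals $J\setminus I$ for a unique pair of order ideals $I\subset J$. For the same reason, each of these ideals agrees with an initial segment of the word outside a window of bounded width. The shift $\tau$ by $d$ positions is a poset automorphism of $F$, since it permutes the letters by an automorphism of $\Gamma$. For large $\ell$, the map $(I,J)\mapsto(I,\tau J)$ is thus a bijection from convex subsets of size $\ell$ to those of size $\ell+d$, and it commutes with translations.
\end{proof}

\subsection{Further questions}

Gaetz and Gao~\cite{GG} prove uniformly that infinite FC words correspond to minuscule and cominuscule coweights. Lemma~\ref{lem:cont} is uniform as well, but we find the first period type by type. Can it be found by a uniform argument, with an explicit bound on the length needed?

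\end{document}
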